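\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\Int}{\mathrm{Int}}

\numberwithin{equation}{section}

\begin{document}

\title{The $h$-principle for Legendrian and transverse links with dual spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Legendrian and transverse links with dual spheres satisfy the full $h$-principle in every closed contact $3$-manifold, tight or overtwisted. In a manifold which admits a tight contact structure, no other knot type satisfies the Legendrian $h$-principle for all contact structures.
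\end{abstract}

\maketitle

\section{Introduction}

A basic question on Legendrian and transverse knots is when they satisfy the full $h$-principle, that is, when the space of such knots is weakly homotopy equivalent to the space of their formal counterparts. In the standard contact $3$-sphere this fails for every knot type, by Bennequin's inequality \cite{Be}, and Chekanov \cite{Ch} found formally isotopic Legendrian knots which are not Legendrian isotopic. For families of knots in this manifold see \cite{FMP1} and \cite{MA}. The general positive results depend on overtwistedness. Eliashberg's theorem \cite{El} yields the $h$-principle in the complement of a fixed overtwisted disk, cf. \cite{Dy}, \cite{Et} and \cite{CC}. Vogel \cite{Vo} showed that it can fail for knots with overtwisted complement if no disk is fixed. More recently, Fern\'andez \cite{Fe} obtained a full $h$-principle, without a fixed disk, for a subclass of the Legendrian knots with overtwisted complement. On the tight side, the light bulb trick applies to the knot type of $S^1\times\{\mathrm{pt}\}$ in the standard $S^1\times S^2$, cf. \cite{Go} and \cite{DG}, and its Legendrian representatives are classified by the rotation number \cite[Theorem 1.1]{CDL}. Here we consider the problem of finding the knot types for which the full $h$-principle holds whatever the contact structure is.

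All contact structures will be cooriented and positive. Let $(N,\xi=\ker\alpha)$ be a contact $3$-manifold without boundary. We treat two cases at once, and put
\[
R=\xi\setminus 0\quad\text{(the Legendrian case)}\qquad\text{or}\qquad R=\{v\in TN:\alpha(v)>0\}\quad\text{(the transverse case)}.
\]
Let $X$ be a finite disjoint union of circles and compact intervals. An embedding $f:X\to N$ is called \emph{genuine} if $f'$ takes values in $R$. A \emph{formal embedding} is an embedding $f$ together with a homotopy $F_s$, $s\in[0,1]$, of nowhere zero vector fields along $f$ such that $F_0=f'$ and $F_1$ takes values in $R$. Denote by $\G(X,N)$ and $\F(X,N)$ the spaces of genuine and of formal embeddings, with the $C^\infty$ topology. Constant homotopies give an inclusion $\G(X,N)\subset\F(X,N)$.

Let $K=K_1\cup\dots\cup K_n$ be an oriented link in a closed connected oriented $3$-manifold $M$. We say that $K$ \emph{has dual spheres} if there are disjoint embedded spheres $S_1,\dots,S_n$ such that $S_i$ meets $K$ transversely in a single point, which lies on $K_i$. Given a contact structure on $M$, write $\G_K\subset\F_K$ for the spaces of genuine and formal embeddings in the smooth isotopy class of $K$. Our main result is

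\begin{theorem}\label{main}
If $K$ has dual spheres, then for every contact structure on $M$ the inclusion $\G_K\to\F_K$ is a weak homotopy equivalence, both in the Legendrian and in the transverse case.
\end{theorem}

No sphere, disk or stabilization is fixed in this statement, and nothing is assumed about tightness or the Euler class. For Legendrian knots, the existence theorem for non-loose knots of Chatterjee, Etnyre, Min and Mukherjee \cite{CEMM} supplies a converse. This leads to

\begin{theorem}\label{characterization}
Let $K$ be a knot in $M$. Suppose that $M$ admits a tight contact structure, or that $M\setminus K$ is irreducible. Then the following are equivalent.
\begin{enumerate}
\item $K$ has a dual sphere.
\item For every contact structure on $M$, the inclusion $\G_K\to\F_K$ is a weak homotopy equivalence in the Legendrian case.
\item For every contact structure on $M$, formally isotopic Legendrian representatives of $K$ are Legendrian isotopic.
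\end{enumerate}
\end{theorem}

We make no claim about the converse when the hypothesis of Theorem~\ref{characterization} fails.

Section~2 deals with arcs whose ends are free, and with links in the complement of overtwisted disks. In Section~3, we show that near any dual sphere there is either a standard dual sphere or an overtwisted disk missing the link, and we prove an $h$-principle for links which meet given standard spheres once. In Section~4, we patch these results over the parameter space to prove Theorems~\ref{main} and~\ref{characterization}, and we give some consequences.

\section{Legendrian and transverse arcs}

By a \emph{relative family} we mean a family $(f_x,F_x)$, $x\in D^k$, $k\ge 0$, of formal embeddings which is genuine for $x\in\partial D^k$. We call it \emph{compressible} if it is homotopic, through relative families, to a family of genuine embeddings. In that case the homotopy can be chosen constant over $\partial D^k$. An inclusion $\G\subset\F$ is a weak homotopy equivalence if and only if all relative families are compressible. As usual, families may be assumed smooth, cf. \cite[Section 2]{NP}. Reparametrizations and contactomorphisms act on formal embeddings through their differentials.

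\subsection{Arcs with free ends}

The next two lemmas are well known, cf. \cite[Section 2.6]{Ge} and \cite[Section 2]{NP}.

\begin{lemma}\label{fibration}
Let $X'\subset X$ be a finite disjoint union of compact intervals. The restriction maps $\G(X,N)\to\G(X',N)$ and $\F(X,N)\to\F(X',N)$ are Serre fibrations.
\end{lemma}

\begin{proof}
For $\F$, use smooth isotopy extension for the embeddings and homotopy extension for the vector fields. For $\G$, let $g_u$ be an isotopy of genuine embeddings of $X'$ and put $v=\partial_ug_u$. The contact vector field with Hamiltonian $H$ equals $v$ along $g_u$ if and only if
\[
H=\alpha(v),\qquad \dd H|_\xi=-(i_v\dd\alpha)|_\xi
\]
along $g_u$. In the transverse case these conditions on the $1$-jet of $H$ are independent. In the Legendrian case they are compatible because $\partial_u(g_u^*\alpha)=0$. So they can be solved by a compactly supported $H$ which depends smoothly on $u$ and on any further parameters. The resulting contact isotopy provides the lift.
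\end{proof}

\begin{lemma}\label{free}
If $X$ is a union of intervals, then $\G(X,N)\to\F(X,N)$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Let $X$ have $m$ components, and let $\mathcal{R}$ be the space of $m$-tuples of vectors in $R$ based at distinct points. Evaluating $F_1$ at the midpoints defines a map $\F(X,N)\to\mathcal{R}$. It is a weak homotopy equivalence, as one sees by shrinking the intervals. Its restriction to $\G(X,N)$ is a Serre fibration, since families of paths in $\mathcal{R}$ are induced by contact isotopies. It remains to contract a compact family in a fiber of this restriction.

By a reparametrization which is the identity near the midpoints, we may make the arcs as short as we like, so that they lie in disjoint Darboux charts. In the Legendrian case, take the form $\dd z-y\,\dd x$, with prescribed tangent vector $\partial_x$ at the origin. Up to a contractible choice of parametrization, the arcs are $1$-jets of functions $z(x)$ on a common short interval, and we scale these functions to zero. In the transverse case, take the form $\dd z+x\,\dd y-y\,\dd x$, with prescribed tangent vector $\partial_z$. The arcs are graphs $(x(z),y(z))$, and scaling $(x,y)$ to zero keeps them transverse.
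\end{proof}

\subsection{The complement of overtwisted disks}

By an overtwisted disk we mean a standard one in the sense of \cite{El}. Every overtwisted open set contains such a disk. We use Eliashberg's theorem in the following form, see \cite[Theorem 3.1.1]{El} and \cite{BEM}. Let $(N,\xi)$ be closed and connected, let $A\subset N$ be a closed set with connected complement, and let $\Delta_1\subset N\setminus A$ be an overtwisted disk. Let $\eta_p$ be a family of plane fields parametrized by a disk $P$. Suppose that every $\eta_p$ equals $\xi$ near $\Delta_1$ and is contact near $A$, and that $\eta_p$ is contact on all of $N$ for $p\in\partial P$. Then the family can be deformed to a family of contact structures by a homotopy which is constant over $\partial P$ and near $A\cup\Delta_1$.

The following consequence is the $h$-principle with a fixed disk mentioned in the introduction. We include the deduction, since we need arcs as well as circles.

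\begin{lemma}\label{loose}
Let $(N,\xi)$ be closed and connected, and let $\Delta$ be a nonempty finite disjoint union of overtwisted disks. Then $\G(X,N\setminus\Delta)\to\F(X,N\setminus\Delta)$ is a weak homotopy equivalence for every $X$.
\end{lemma}

\begin{proof}
Given a relative family, write $f_x=\phi_x\circ f_0$, where the $\phi_x$ are diffeomorphisms equal to the identity near $\Delta$, and put $\xi_x=\phi_x^*\xi$. Choose automorphisms $A_{x,s}$ of the bundle $TN$ with
\[
A_{x,s}f_0'=\dd\phi_x^{-1}(F_{x,s}),
\]
equal to the identity for $s=0$, for $x\in\partial D^k$, and near $\Delta$. Put $\eta_{x,s}=A_{x,s}^{-1}\xi_x$. The path $r\mapsto A_{x,s}^{-1}A_{x,s+r(1-s)}f_0'$ makes $f_0$ a formal embedding with respect to the plane field $\eta_{x,s}$. For $s=0$ this is the given formal structure. For $s=1$, and for $x\in\partial D^k$, the path is constant.

Adding to a defining form of $\eta_{x,1}$ a form which vanishes along $f_0(X)$, we can change its exterior derivative along $f_0(X)$ arbitrarily. In this way we make $\eta_{x,1}$ contact near $f_0(X)$, with no change over $\partial D^k$. Eliashberg's theorem then makes it contact on $N$, with no change near $f_0(X)\cup\Delta$. After appending these homotopies, we may assume that all $\eta_{x,1}$ are contact structures.

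Now apply Eliashberg's theorem with $P=D^k\times[0,1]$, relative to $\Delta$ only. It deforms the $\eta_{x,s}$ to contact structures $\eta'_{x,s}$, with no change over $\partial P$. Carry the formal structures on $f_0$ along this deformation. Gray stability gives diffeomorphisms $\psi_{x,s}$ which send $\eta'_{x,s}$ to $\xi_x$ and are the identity for $s=0$, for $x\in\partial D^k$, and near $\Delta$. The embeddings $\phi_x\psi_{x,s}f_0$, with the transported formal structures, compress the family.
\end{proof}

\begin{proposition}\label{relative}
Let $(N,\xi)$ be closed, possibly disconnected, and let $\Delta$ be a finite disjoint union of overtwisted disks, possibly empty. Let $X'\subset X$ be as in Lemma~\ref{fibration}. Consider a relative family in $\F(X,N\setminus\Delta)$ whose restriction to $X'$ is a fixed genuine embedding. Suppose that each circle of $X$ is sent to a component of $N$ which meets $\Delta$. Then the family is compressible by a homotopy which is constant on $X'$ and over $\partial D^k$.
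\end{proposition}

\begin{proof}
The components of $N$ can be treated separately, so let $N$ be connected. Compare the two fibrations of Lemma~\ref{fibration} for $N\setminus\Delta$. The map between the bases is a weak homotopy equivalence by Lemma~\ref{free}. So is the map between the total spaces, by Lemma~\ref{free} if $\Delta$ is empty and by Lemma~\ref{loose} otherwise. Hence the map between the fibers is a weak homotopy equivalence.
\end{proof}

\section{Standard spheres}

\subsection{The model}

On $\R\times S^2\subset\R\times\R^3$ consider the contact form
\[
\alpha=x_3\,\dd t+\beta,\qquad \beta=x_1\,\dd x_2-x_2\,\dd x_1=(1-x_3^2)\,\dd\varphi,
\]
where $\varphi$ is the longitude. The characteristic foliation of $\{0\}\times S^2$ consists of the two poles and the meridians. An embedded sphere in a contact $3$-manifold is called \emph{standard} if it has a collar contactomorphic to $[-\epsilon,\epsilon]\times S^2$ in which it corresponds to $\{0\}\times S^2$. For this it suffices that its characteristic foliation be diffeomorphic to that of the model \cite[Theorem 2.5.22]{Ge}. The involution
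\begin{equation}\label{flip}
(t,x_1,x_2,x_3)\mapsto(-t,x_1,x_2,-x_3)
\end{equation}
preserves $\alpha$, so we may let $t$ increase in either direction.

\begin{lemma}\label{model}
There is a contactomorphism $\iota$ from $\R\times S^2$ to $(\R^3\setminus 0,\ker(\dd z+x\,\dd y-y\,\dd x))$ which commutes with rotations about the third axis and sends $\partial_t$ to $Z=\frac{x}{2}\partial_x+\frac{y}{2}\partial_y+z\partial_z$. It sends the lines over the poles to the two halves of the $z$-axis, and the lines over the equator to the rays from the origin in the plane $z=0$.
\end{lemma}

\begin{proof}
The map $(t,x_1,x_2,x_3)\mapsto(e^{t/2}x_1,e^{t/2}x_2,e^tx_3)$ pulls the contact form of $\R^3$ back to $e^t(\alpha+\dd x_3)$. The forms $\alpha+s\,\dd x_3$ are contact, and they are invariant under translations and rotations. Their Gray vector field is therefore invariant and complete. Composing with its flow gives $\iota$. The lines over the poles form the fixed set of the rotations, and the lines over the equator are the Legendrian orbits of $\partial_t$. This proves the last statement.
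\end{proof}

Let $Q\subset S^2$ be the equator in the Legendrian case, and the north pole in the transverse case. For $q\in Q$, the line $t\mapsto(t,q)$ is genuine. Let $J$ be the space of pairs $(p,\gamma)$, where $p\in\{0\}\times S^2$ and $\gamma$ is a path of nonzero tangent vectors to $\R\times S^2$ at $p$ with $\dd t(\gamma(0))=1$ and $\gamma(1)\in R$. The constant paths at $\partial_t$ give an inclusion $Q\subset J$.

\begin{lemma}\label{jets}
The inclusion $Q\to J$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Trivialize the tangent bundle using $\iota$ and the forms $\dd x$, $\dd y$, $\dd z+x\,\dd y-y\,\dd x$. Then $R$ has constant fiber $R_0\subset\R^3\setminus 0$, which is the punctured horizontal plane or the open upper half-space. The vector field $\partial_t$ becomes the map $\nu:S^2\to\R^3\setminus 0$ obtained by composing $\iota|_{\{0\}\times S^2}$ with $(x,y,z)\mapsto(x/2,y/2,z)$. By Lemma~\ref{model}, both $\nu$ and $\nu|_Q:Q\to R_0$ are homotopy equivalences.

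The condition on $\gamma(0)$ is convex, so $J$ is equivalent to the homotopy pullback of $\nu$ and the inclusion of $R_0$. Hence the map $J\to R_0$, $(p,\gamma)\mapsto\gamma(1)$, is a weak homotopy equivalence. Its restriction to $Q$ is $\nu|_Q$.
\end{proof}

\subsection{Finding standard spheres}

A \emph{slab} for a smooth link $K\subset M$ is an open set $V\cong(-1,1)\times S^2$ which meets $K$ in $(-1,1)\times\{\mathrm{pt}\}$. In the next proposition $K$ need not be Legendrian or transverse.

\begin{proposition}\label{dichotomy}
Let $V$ be a slab for $K$. Then $V$ contains either an overtwisted disk disjoint from $K$, or a standard sphere which meets $K$ transversely in exactly one point.
\end{proposition}

\begin{proof}
Assume that $V\setminus K$ is tight. We construct the sphere in three steps.

\textbf{Step 1}. We find a convex dual sphere which is standard near a hemisphere.

Some subarc of $K\cap V$ is either transverse or Legendrian. It is a piece of the $z$-axis or of the $x$-axis in a Darboux chart as in Lemma~\ref{model}. For $t\ll 0$, the standard sphere $S_0=\iota(\{t\}\times S^2)$ lies in this chart and meets $K$ transversely in exactly two points $p,p'$. After a small contact isotopy of $S_0$, these points are not poles and lie on different meridians. Choose two opposite meridians which cut $S_0$ into closed hemispheres $D_0$ and $D_1$ with $p\in\Int(D_0)$ and $p'\in\Int(D_1)$.

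Remove from $D_1$ a small disk around $p'$, and join the rest, by a thin tube along $K$, to a level sphere of $V$ lying beyond $S_0$. This gives a sphere $S=D_0\cup D\subset V$ which agrees with $S_0$ near $D_0$, where the disk $D$ is disjoint from $K$. Every closed leaf and every saddle connection of the characteristic foliation of $S$ meets the new part of $S$, and all singular points other than the poles lie there. So a small perturbation supported in $\Int(D)$ makes the foliation Morse--Smale. Then $S$ is convex \cite{Gi}.

Choose a collar $S\times[-\epsilon,\epsilon]\subset V$ on which the contact structure is $\ker(\beta_0+u\,\dd t)$, where the form $\beta_0$ and the function $u$ are defined on $S$. We take $\epsilon$ so small that $D\times[-\epsilon,\epsilon]$ misses $K$.

\textbf{Step 2}. We choose a standard foliation on $S$ with the same dividing set.

Each meridian in $D_0$ crosses the dividing set $\Gamma=\{u=0\}$ exactly once. Thus $\Gamma\cap D$ consists of one arc and possibly some circles. The disk $D$ has Legendrian boundary and a tight neighborhood, so by Giroux's criterion \cite[Theorem 3.5]{Ho} there are no circles. Consequently there is a diffeomorphism $h:S\to S^2$ which sends $\Gamma$ to the equator and for which $h^*\beta$ is a positive multiple of $\beta_0$ near $D_0$. Indeed, extend the given identification near $D_0$ so that $\Gamma$ goes to a circle transverse to the meridians, and then slide this circle to the equator along the meridians.

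The function $u/h^*x_3$ is smooth and positive. Put $\beta_1=(u/h^*x_3)\,h^*\beta$. The contact condition
\begin{equation}\label{convex}
u\,\dd b+b\wedge\dd u>0
\end{equation}
holds for $b=\beta_0$ and $b=\beta_1$, and hence for their convex combinations.

\textbf{Step 3}. We realize this foliation without creating intersections with $K$. This is Giroux's realization argument \cite{Gi}, with control of the isotopy.

Let $\chi:\R\to[0,1]$ be supported in $(-\epsilon/2,\epsilon/2)$, with $\chi(0)=1$, and put $b_{s,t}=\beta_0+s\chi(t)(\beta_1-\beta_0)$. For a positive function $\kappa(t)$, the form $b_{s,t}+\kappa(t)u\,\dd t$ is contact if
\[
\kappa\,(u\,\dd b_{s,t}+b_{s,t}\wedge\dd u)-b_{s,t}\wedge\partial_tb_{s,t}>0.
\]
First keep $s=0$ and increase $\kappa$ from $1$ to a function which is very large on $[-\epsilon/2,\epsilon/2]$ and equal to $1$ near $\pm\epsilon$. Then increase $s$ to $1$. By \eqref{convex}, this is a path $\alpha_r$ of contact forms, and it is constant near the boundary of the collar.

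Over a neighborhood of $D_0$, all the $\alpha_r$ induce the same foliation on each level $S\times\{t\}$. So $\partial_r\alpha_r$ vanishes there on the characteristic line $l$ of the level. The Gray vector field $Y_r\in\ker\alpha_r$ then satisfies $\dd\alpha_r(Y_r,l)=0$, which means that $Y_r\in l$. By continuity $Y_r$ vanishes at the poles. As $D_0$ is a union of leaves, the time-one map $\psi$ of $Y_r$ preserves each set $D_0\times\{t\}$.

The sphere $\psi^{-1}(S\times\{0\})$ has the characteristic foliation defined by $\beta_1$, so it is standard. It is the union of $D_0\times\{0\}$ and a disk in $D\times[-\epsilon,\epsilon]$. Hence it meets $K$ only at $p$, and it does so transversely.
\end{proof}

\subsection{Links which meet standard spheres once}

A \emph{system} in $(M,\xi)$ is a finite collection $\Sigma$ of pairwise disjoint standard spheres and overtwisted disks. Let $X$ be a union of circles. Denote by $\F_\Sigma$ the open set of formal embeddings $X\to M$ which miss the disks of $\Sigma$ and meet each sphere of $\Sigma$ transversely in exactly one point. We say that $\Sigma$ is \emph{sufficient} for such an embedding if each component of the link either meets one of the spheres, or lies in a component of the complement of the spheres which contains one of the disks. This condition depends only on the path component in $\F_\Sigma$.

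\begin{proposition}\label{system}
A relative family in $\F_\Sigma$ for which $\Sigma$ is sufficient is compressible within $\F_\Sigma$.
\end{proposition}

The idea of regarding the two sides of a sphere as loose ends of the knot is used by Ding and Geiges \cite[Section 5]{DG} for a single knot in the tight $S^1\times S^2$.

\begin{proof}
Choose collars $[-\epsilon,\epsilon]\times S^2$ of the spheres, disjoint from each other and from the disks. For small $\epsilon$, and after a reparametrization, every $f_x$ crosses each collar in a single arc $t\mapsto(t,p_x(t))$, whose domain in $X$ does not depend on $x$. We proceed in four steps. The first two are carried out in each collar separately. In them, $\chi(t)\in[0,1]$ denotes a cutoff function which equals $1$ near $0$ and has sufficiently small support.

\textbf{Step 1}. For $x\in\partial D^k$, we make $p_x$ constant near $t=0$, with value in $Q$.

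Away from the poles, the value of $\alpha$ on the velocity of the arc is a positive multiple of
\begin{equation}\label{graph}
\frac{x_3}{1-x_3^2}+\varphi'(t).
\end{equation}
The first term is an increasing diffeomorphism from $(-1,1)$ to $\R$.

A Legendrian arc of the above form misses the poles. By \eqref{graph}, such arcs correspond bijectively to functions $\varphi(t)$ with values in $\R/2\pi\Z$. We deform $\varphi$ through $\varphi(t)-s\chi(t)\int_0^t\varphi'$, $s\in[0,1]$.

A transverse arc misses the south pole. Let $w$ be the stereographic coordinate centered at the north pole, and deform $w(t)$ through $(1-s\chi(t))w(t)$. This preserves $\varphi$ and does not decrease $x_3$, while at the north pole every arc of the above form is transverse. So the arcs remain transverse.

In both cases we extend the deformation over $D^k$ by the homotopy extension property.

\textbf{Step 2}. We make the whole family equal, near $t=0$, to a fixed genuine line.

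Evaluation at $t=0$ gives a map $(D^k,\partial D^k)\to(J,Q)$. By Lemma~\ref{jets}, it is homotopic, relative to $\partial D^k$, to a map $x\mapsto q_x\in Q$. The underlying homotopy of $1$-jets of the $p_x$ is induced by smooth isotopies of the collar which preserve $t$, are supported in $\{|t|<\epsilon\}$, and are constant for $x\in\partial D^k$. We apply these isotopies, and extend the prescribed homotopy of the vector fields from $t=0$ to $X$.

Now $p_x(0)=q_x$, $p_x'(0)=0$ and $F_{x,s}(0)=\partial_t$. Near $t=0$ the map $p_x$ is $C^1$-close to the constant $q_x$, and $F_{x,s}$ is close to $\partial_t$. Interpolating with a cutoff function, we arrange that $p_x=q_x$ and $F_{x,s}=\partial_t$ on a neighborhood of $t=0$. This changes nothing over $\partial D^k$.

In the transverse case $q_x$ is the north pole, and we are done. In the Legendrian case, lift the longitude of $q_x$ to a function $\varphi_x\in\R$ on $D^k$, and deform through the Legendrian arcs given by $(1-s\chi(t))\varphi_x$.

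Thus there are $q\in Q$ and $\delta>0$ such that every member of the family meets $[-\delta,\delta]\times S^2$ exactly in the genuine arc $t\mapsto(t,q)$.

\textbf{Step 3}. We cut along the spheres and compress the resulting family.

Cut $M$ along all spheres of $\Sigma$. Using \eqref{flip} on one side of each sphere, identify a collar of each boundary component with $[0,\delta]\times S^2$. By Lemma~\ref{model}, we can cap it off with the Darboux ball $B(0)$, where
\[
B(r)=\iota\big((-\infty,r]\times S^2\big)\cup\{0\}.
\]
This gives a closed contact manifold $N$, which contains the union $\Delta$ of the disks of $\Sigma$. Our links are cut into arcs and circles. In each cap an arc ends along a ray, and we prolong it along this ray to the origin, with a fixed regular parametrization.

We obtain a relative family $g_x$ in $\F(\widehat X,N\setminus\Delta)$, where $\widehat X$ is the new domain. The preimage $X'\subset\widehat X$ of the balls $B(\delta)$ is a union of intervals which does not depend on $x$, and $g_x|_{X'}$ is a fixed genuine embedding. Since $\Sigma$ is sufficient, Proposition~\ref{relative} applies. It gives a homotopy $g_{x,s}$ from $g_x$ to a genuine family, constant on $X'$ and over $\partial D^k$.

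\textbf{Step 4}. We push this homotopy out of the caps.

The $g_{x,s}$ are embeddings, so they send the closure of $\widehat X\setminus X'$ away from the centers of the caps. By compactness, there is $r>0$ such that $g_{x,s}(\widehat X\setminus X')$ misses the balls $B(-r)$ for all $x$ and $s$.

In each cap, multiply the Hamiltonian of $Z$ by a function of $t$ which equals $1$ near $B(\delta/2)$ and is supported in $\Int(B(\delta))$. The new contact vector field is still tangent to our ray. In the Legendrian case this holds because the Hamiltonian of $Z$ vanishes on the ray, and in the transverse case it holds by rotational symmetry. Its flow for time $r+\delta/2$ is a contactomorphism $\psi$ of $N$ which is supported in the balls $B(\delta)$, preserves the rays, and sends $B(-r)$ onto $B(\delta/2)$. Let $\sigma$ be the diffeomorphism of $\widehat X$, supported in $X'$, for which $\psi\circ g_x=g_x\circ\sigma$.

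Consider the formal embeddings $\psi\circ g_{x,s}\circ\sigma^{-1}$. They agree with $g_x$ on $X'$, for $s=0$, and for $x\in\partial D^k$. They are genuine for $s=1$. They miss $\Delta$, and they send $\widehat X\setminus X'$ outside the balls $B(\delta/2)$. Removing the caps and gluing back, we get a compression within $\F_\Sigma$.
\end{proof}

\section{Links with dual spheres}

We begin with the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(f_x,F_x)$, $x\in D^k$, be a relative family in $\F_K$. Write $f_x=\phi_x\circ f_0$ for a family of diffeomorphisms $\phi_x$ of $M$. The image of $f_0$ has dual spheres. Taking parallel copies, we find pairwise disjoint slabs $V_{i,c}$ for this link, where $1\le i\le n$ and $0\le c\le k$, such that $V_{i,c}$ meets the $i$-th component.

For all $x$, $i$ and $c$, Proposition~\ref{dichotomy} gives a compact set $T_{x,i,c}\subset\phi_x(V_{i,c})$. It is either an overtwisted disk missed by $f_x$, or a standard sphere which $f_x$ meets once, transversely. These conditions are open. So $x$ has a neighborhood $O_x$ such that, for $y\in O_x$ and all $i,c$, the set $T_{x,i,c}$ lies in $\phi_y(V_{i,c})$ and has the same property with respect to $f_y$.

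Take a fine triangulation of $D^k$. For each of its simplices $\rho$, let $U_\rho$ be the open star of the barycenter of $\rho$ in the barycentric subdivision. The $U_\rho$ cover $D^k$, and those belonging to different simplices of the same dimension are disjoint. We may assume that each $U_\rho$ lies in some $O_{x(\rho)}$. Now take a second triangulation, so fine that each of its closed simplices $\tau$ lies in some $U_\rho$, and put
\[
\Sigma(\tau)=\{T_{x(\rho),\,i,\,\dim\rho}\ :\ \tau\subset U_\rho,\ 1\le i\le n\}.
\]

The simplices $\rho$ which occur here have distinct dimensions. Thus, for any $y\in\tau$, the members of $\Sigma(\tau)$ lie in distinct slabs $\phi_y(V_{i,c})$. Hence $\Sigma(\tau)$ is a system, and the family sends $\tau$ into $\F_{\Sigma(\tau)}$. The system is sufficient. Indeed, for each $i$ it has a member in some slab $\phi_y(V_{i,c})$. If this member is a sphere, it meets the $i$-th component of $f_y$. If it is a disk, the slab connects it to the $i$-th component and misses all spheres of $\Sigma(\tau)$. Finally, if $\tau'$ is a face of $\tau$, then $\Sigma(\tau')\supset\Sigma(\tau)$, and so $\F_{\Sigma(\tau')}\subset\F_{\Sigma(\tau)}$.

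We now make the family genuine by induction over the skeleta of the second triangulation. We use only homotopies which are constant over $\partial D^k$ and keep every simplex $\tau$ in $\F_{\Sigma(\tau)}$. Such homotopies preserve sufficiency.

Suppose that the family is genuine on the $(j-1)$-skeleton. On each $j$-simplex $\tau$ not contained in $\partial D^k$, Proposition~\ref{system} gives a compression within $\F_{\Sigma(\tau)}$, which we take to be constant on $\partial\tau$. By the inclusions above and the homotopy extension property, these homotopies extend successively over the simplices of higher dimension, each within its own space. This completes the induction. So every relative family is compressible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{characterization}]
Theorem~\ref{main} shows that (1) implies (2), and (2) implies (3) by passing to $\pi_0$.

Suppose that $K$ has no dual sphere. Write $M=M'\#M''$ with $K\subset M''$ and $M''\setminus K$ irreducible. Then $M'$ admits a tight contact structure: either $M'=S^3$, or $M'$ is a connected summand of a tight contact manifold and we can apply \cite{Co}. Under these two conditions, \cite[Theorem 1.1]{CEMM} states that $K$ has a Legendrian representative $L$ with tight complement in some overtwisted contact structure on $M$.

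Choose an overtwisted disk $\Delta$. A smooth isotopy moves $L$ off $\Delta$, and it is covered by a formal isotopy. By Lemma~\ref{loose}, $L$ is then formally isotopic to a Legendrian knot $L'\subset M\setminus\Delta$. The complement of $L'$ is overtwisted, so $L'$ is not Legendrian isotopic to $L$. Hence (3) fails.
\end{proof}

When $\xi$ is trivial as a plane bundle, Theorem~\ref{main} can be made explicit. A nowhere zero section $v$ of $\xi$ gives a trivialization of $TM$ in which $R$ has the constant fiber $R_0$ of Lemma~\ref{jets}. For a knot $K$, let $\E_K$ be the space of smooth embeddings isotopic to $K$, and write $\Lambda Y$ for the free loop space of $Y$. By definition, $\F_K$ is the homotopy pullback of
\begin{equation}\label{pullback}
\E_K\stackrel{G}{\longrightarrow}\Lambda(\R^3\setminus 0)\longleftarrow\Lambda R_0,\qquad G(f)=f'.
\end{equation}
Here $\Lambda R_0\simeq\Z\times S^1$ in the Legendrian case, the integer being the rotation number $\rot_v$. In the transverse case $\Lambda R_0$ is contractible.

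\begin{example}
Let $K=S^1\times\{\mathrm{pt}\}\subset S^1\times S^2$, and let $\xi$ be any contact structure with zero Euler class. By Hatcher's theorems \cite{Ha1}, \cite{Ha2}, the group of diffeomorphisms of $S^1\times S^2$ acting trivially on homology is equivalent to $SO(2)\times\Lambda SO(3)$, and the group of diffeomorphisms of a solid torus fixing the boundary is contractible. So the former group is equivalent to the space of framed embeddings of $K$. Forgetting the framings, we see that the embeddings $\theta\mapsto(\theta+\theta_0,\gamma(\theta))$ give an equivalence $S^1\times\Lambda S^2\simeq\E_K$.

In any trivialization of the tangent bundle, the normal field of a sphere $\{\theta\}\times S^2$ has degree $\pm 1$. Hence $G$ restricts to a weak homotopy equivalence on each $\{\theta_0\}\times\Lambda S^2$, and \eqref{pullback} gives $\F_K\simeq S^1\times\Lambda R_0$. Thus, whether $\xi$ is tight or overtwisted, the space of Legendrian embeddings of $K$ is weakly equivalent to $\Z\times S^1\times S^1$, and the space of transverse embeddings to $S^1$. For the tight structure, compare the study of contactomorphism groups in \cite{FMP2}.
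\end{example}

We finish with two consequences for isotopy classes. The first extends \cite[Theorem 1.1]{CDL}.

\begin{proposition}
Let $K$ be a knot with a dual sphere in $(M,\xi)$, and let $v$ be a nowhere zero section of $\xi$. Then $\rot_v$ is a bijection from the set of Legendrian isotopy classes of representatives of $K$ to $\Z$. Any two transverse representatives of $K$ are transversely isotopic.
\end{proposition}

\begin{proof}
The space $\Lambda S^2$ is connected, and the degree of the associated map of a torus identifies $\pi_1(\Lambda S^2)$ with $\Z$. In a slab for $K$, consider the diffeomorphism which rotates the level spheres about the axis through $K$, by an angle increasing from $0$ to $4\pi$. It fixes $K$ and changes its framing by $\pm 2$. Since $\pi_1(SO(3))\cong\Z_2$, it is isotopic to the identity.

This isotopy gives a loop in $\E_K$, and the normal planes of these knots form a bundle over the torus with Euler number $\pm 2$. That bundle is the pullback of $TS^2$ by the unit tangent vector, so the image of the loop under $G$ has degree $\pm 1$. Thus $G$ is surjective on $\pi_1$, and its homotopy fiber is connected. By \eqref{pullback} and Theorem~\ref{main}, $\pi_0(\G_K)=\pi_0(\Lambda R_0)$.
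\end{proof}

\begin{proposition}\label{cancel}
Let $S$ be a standard sphere in $(M,\xi)$. If a Legendrian knot $L$ is smoothly isotopic to a knot which meets $S$ transversely in one point, then it is Legendrian isotopic to such a knot.
\end{proposition}

\begin{proof}
The smooth isotopy is covered by a formal isotopy which ends in $\F_{\{S\}}$. By Proposition~\ref{system} with $k=0$, we may assume that it ends at a Legendrian knot. Now apply Theorem~\ref{main}.
\end{proof}

The belt sphere of a standard $4$-dimensional Weinstein $1$-handle is a standard sphere. So Proposition~\ref{cancel} and the cancellation theorem \cite[Proposition 12.22]{CE} show that, over any closed contact $3$-manifold, a Weinstein $1$-handle and a Weinstein $2$-handle which cancel after a smooth isotopy of the attaching circle also cancel by a Weinstein homotopy. The corresponding statement for handles of index $n-1$ and $n$ is false in dimension $2n\ge 6$, cf. \cite{La}.

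\end{document}
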